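\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\res}{\upharpoonright}
\newcommand{\CI}{\mathsf{CI}}

\begin{document}

\title[Suslin trees and club isomorphisms]{Suslin trees and club isomorphisms at successors of regular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every regular cardinal $\kappa$ we force that there is a $\kappa^+$-Suslin tree and that any two normal $\kappa$-complete $\kappa^+$-Aronszajn trees without Suslin subtrees are club isomorphic. For uncountable $\kappa$ we use a weakly compact cardinal, and we show that this is necessary. For $\kappa=\omega$ the forcing works over any ground model, preserves all cardinals and all Suslin trees, and makes the continuum any prescribed cardinal $\theta$ with $\theta^{\omega_1}=\theta$.
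\end{abstract}

\maketitle

\section{Introduction}

Abraham and Shelah \cite{AS} proved it consistent that any two normal Aronszajn trees are club isomorphic. This property rules out Suslin trees, and Krueger \cite{K} found a version of it which does not. Assuming $2^\omega=\omega_1$ and $2^{\omega_1}=\omega_2$, he preserved a given Suslin tree while forcing that any two normal Aronszajn trees without Suslin subtrees are club isomorphic. The continuum is $\omega_2$ in his model. One cardinal higher, Laver and Shelah \cite{LS} obtained \textsf{CH} and the $\omega_2$-Suslin hypothesis from a weakly compact cardinal. From an ineffable cardinal, Krueger \cite{K18} obtained \textsf{CH} together with the statement that any two normal countably closed $\omega_2$-Aronszajn trees are club isomorphic. Again this rules out Suslin trees.

We extend the theorem of \cite{K} to the successor of every regular cardinal and determine its consistency strength. Call a tree \emph{$\kappa$-complete} if each chain of size less than $\kappa$ has an upper bound. For regular $\kappa$, consider the following statement.
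\begin{quote}
$\CI(\kappa^+)$: \ $\kappa^{<\kappa}=\kappa$, and any two normal $\kappa$-complete $\kappa^+$-Aronszajn trees without Suslin subtrees are club isomorphic.
\end{quote}
Thus $\CI(\omega_1)$ is the statement of \cite{K}. The cardinal arithmetic ensures that such trees exist, and completeness cannot be omitted \cite[Proposition 3.5 and Corollary 3.6]{K18}.

Given an uncountable regular $\kappa$ and a weakly compact cardinal above it, we force $\CI(\kappa^+)$ together with the existence of a $\kappa$-complete $\kappa^+$-Suslin tree (Theorem \ref{high}). Conversely, $\CI(\kappa^+)$ implies that $\kappa^+$ is weakly compact in $L$ (Theorem \ref{lower}). The proof also replaces the ineffable cardinal of \cite{K18} by a weakly compact one. At $\omega_1$ we remove the cardinal arithmetic assumptions of \cite{K}, preserve every Suslin tree of the ground model, and obtain every possible value of the continuum (Theorem \ref{low}). Above $\omega_1$, preserving every Suslin tree is in general impossible (Corollary \ref{notall}). Models of the original Abraham--Shelah property with a large continuum are known (see \cite{AS} and \cite{JK}), but they have no Suslin trees.

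Both consistency results use one iteration, which satisfies a weak form of the chain condition. It combines several earlier ideas. The iterands are versions of the poset of \cite{AS}, with a Baumgartner club made explicit as in \cite{MT}. They are tied together by side conditions similar to those of \cite{A}, \cite{AM}, and \cite{K18}. For uncountable $\kappa$ we use the splitting method of \cite{LS}, in the language of strong genericity used in \cite{K18}. The new point is that our chain condition passes to suborders, so that $\Pi^1_1$ reflection is enough. As in \cite{K}, a Suslin tree is preserved by finding compatible conditions after forcing with the tree. Above $\omega_1$ we make this possible with Kunen's method \cite{KUNEN} of resurrecting weak compactness.

\section{Preliminaries}

Throughout, $\kappa<\lambda$ are infinite regular cardinals, and \emph{small} means of size less than $\kappa$. The letter $\chi$ denotes a sufficiently large regular cardinal.

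A \emph{$\lambda$-tree} has height $\lambda$ and levels of size less than $\lambda$. We write $T_\beta$ for level $\beta$ of $T$, $t\res\beta$ for the node of height $\beta$ below or equal to $t$, and $T\res C$ for the set of nodes with height in $C$. For a set $x$ of nodes, $x\res\beta=\{t\res\beta:t\in x\}$. Trees $T$ and $U$ are \emph{club isomorphic} if $T\res C\cong U\res C$ for some club $C\subseteq\lambda$. A tree is \emph{pruned} if each node has extensions in all higher levels, and it has \emph{unique limits} if nodes of limit height are determined by their predecessors. It is \emph{normal} if it has both properties, has a root, and each node has at least two immediate successors.

A $\lambda$-tree is \emph{Aronszajn} if it has no cofinal branch, and \emph{Suslin} if in addition it has no antichain of size $\lambda$. A \emph{Suslin subtree} is a subset of size $\lambda$ with no chain or antichain of size $\lambda$. A $\kappa^+$-tree is \emph{special} if some function from it into $\kappa$ is injective on chains.

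A $\lambda$-Suslin tree becomes pruned after the removal of fewer than $\lambda$ nodes, and we assume that this has been done whenever we force with it. This forcing is $\lambda$-c.c.\ and adds no sequences of ordinals of length less than $\lambda$. Every cofinal branch in an outer model is generic for it. Recall also that given $\lambda$ many conditions in a $\lambda$-c.c.\ poset, some condition forces that $\lambda$ many of them are in the generic filter.

\begin{thm}[Baumgartner \cite{B}]\label{baum}
Any uncountable family of pairwise disjoint finite subsets of an $\omega_1$-Aronszajn tree has two members $x$ and $y$ such that no node of $x$ is comparable with a node of $y$.
\end{thm}

\begin{lemma}\label{popular}
Let $T$ be an $\omega_1$-Aronszajn tree and $k<\omega$. Suppose that nonempty finite sets $x_i\subseteq T_i$ are given for uncountably many $i<\omega_1$. Then for all large enough $\beta<\omega_1$ there are $k$ pairwise disjoint subsets of $T_\beta$, each equal to $x_i\res\beta$ for uncountably many $i$.
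\end{lemma}

\begin{proof}
Call $y\subseteq T_\beta$ popular if $y=x_i\res\beta$ for uncountably many $i$. Since levels are countable, each level has a popular subset, and each popular set is the projection of a popular subset of any higher level. Choose one popular set in each level. By Theorem \ref{baum} and $\omega_1\to(\omega_1,\omega)^2$, there are $k$ of them such that nodes from different ones are incomparable. Extend these to popular subsets of $T_\beta$.
\end{proof}

\begin{thm}[Aronszajn for $\kappa=\omega$, Specker \cite{SP}]\label{specker}
If $\kappa^{<\kappa}=\kappa$, then there is a normal $\kappa$-complete special $\kappa^+$-tree.
\end{thm}

We recall why the tree can be taken complete when $\kappa>\omega$. In the lexicographic order on ${}^\omega\kappa$, small sets are bounded, bounded sets have suprema, and every interval contains an increasing $\kappa$-sequence. The nodes of the tree are continuous increasing sequences in this order which have a last term. One maintains that whenever $\max x<q$, the node $x$ has an extension $y$ with $\max y<q$ in each higher level. At successor levels and at limit levels of small cofinality one takes all possible nodes. At levels of cofinality $\kappa$ one takes a single witness for each $(x,q)$. The map $x\mapsto\max x$ is injective on chains.

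\begin{lemma}\label{cc}
A $\lambda$-tree $T$ is Aronszajn and has no Suslin subtree iff it has no cofinal branch in any $\lambda$-c.c.\ forcing extension.
\end{lemma}

\begin{proof}
Suppose that a condition $r$ of a $\lambda$-c.c.\ poset forces that $\dot b$ is a cofinal branch. The nodes which some extension of $r$ forces into $\dot b$ form a set of size $\lambda$ with no antichain of size $\lambda$. This set contains a chain of size $\lambda$ or is a Suslin subtree. Conversely, a Suslin subtree with the reversed order is a $\lambda$-c.c.\ poset, and some condition in it forces that the generic filter is a chain of size $\lambda$.
\end{proof}

A \emph{standard tree} is a $\kappa$-complete tree order on $\lambda\times\kappa$ with unique limits, in which level $\beta$ is $\{\beta\}\times\kappa$ and each node has $\kappa$ many extensions in each higher level. If $\lambda=\kappa^+$ and $T$ is a normal $\kappa$-complete $\lambda$-tree, then $T\res\{\kappa\cdot\gamma:0<\gamma<\lambda\}$ is isomorphic to a standard tree. So in proving $\CI(\kappa^+)$ we need only consider standard trees.

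A \emph{pair} is some $w=(t,u)$, where $t,u\in\lambda\times\kappa$ have the same height. Two pairs are \emph{disjoint} if they have the same height and differ in both entries. Given standard trees $T$ and $U$, we order and project pairs by using $T$ in the first entry and $U$ in the second. Pairs $(t,u)$ and $(t',u')$ are \emph{coherent at $\beta$} if one of them has height less than $\beta$, or
$$
t\res\beta=t'\res\beta\ \Longleftrightarrow\ u\res\beta=u'\res\beta .
$$
If two pairs have disjoint projections to level $\gamma$, then they are coherent at every $\beta\ge\gamma$.

\begin{lemma}\label{extend}
Let $T$ and $U$ be standard, $E\subseteq\lambda$ closed, and $F$ a small set of pairs, any two of which are coherent at every member of $E$. For $\delta\in E$ and $t\in T_\delta$ there is $u\in U_\delta$ such that $F\cup\{(t,u)\}$ has the same property. The same holds with the roles of $T$ and $U$ reversed.
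\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $\beta\le\delta$ in $E$ such that $t\res\beta\le_T t'$ for some $(t',u')\in F$. For such a witness put $u_\beta=u'\res\beta$. Then $\Gamma$ is an initial segment of $E$, and by coherence the nodes $u_\beta$ are well defined and form a chain. If $\delta\in\Gamma$, take $u=u_\delta$. Otherwise let $\sigma=\min(E\setminus\Gamma)$. It suffices to find $v\in U_\sigma$ above every $u_\beta$ with $v\not\le_U u'$ for all $(t',u')\in F$, since then any $u\ge_U v$ of height $\delta$ works.

If $\Gamma$ is empty or has a maximum, then $\kappa$ many nodes of $U_\sigma$ are above every $u_\beta$, and only a small set of them is excluded. Otherwise $\sigma=\sup\Gamma$, as $E$ is closed. By unique limits, no member of $F$ is a witness for cofinally many $\beta\in\Gamma$. So $\cf(\sigma)<\kappa$, and the chain has an upper bound $v\in U_\sigma$. If $v\le_U u'$ with $(t',u')\in F$, then by coherence $(t',u')$ is a witness for every $\beta\in\Gamma$, which is impossible.
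\end{proof}

\section{Adding Club Isomorphisms}

In this section and the next we are in one of two cases. In the \emph{finite case}, $\kappa=\omega$ and $\lambda=\omega_1$. In the \emph{inaccessible case}, $\kappa>\omega$ and $\lambda$ is strongly inaccessible. At each coordinate the iteration adds a club and an isomorphism on that club. Markers put ordinals into the club, gaps keep ordinals out of it, and pairs approximate the isomorphism.

\begin{definition}\label{iteration}
An \emph{iteration} of length $\xi$ consists of posets $\p_\eta$ for $\eta\le\xi$ and $\p_\zeta$-names $\dot T_\zeta,\dot U_\zeta$ for standard trees for $\zeta<\xi$, where $\p_\eta$ is the set of all $p=(c_p,g_p,m_p,f_p)$ satisfying the following.
\begin{enumerate}
\item $c_p\in\mathrm{Col}(\kappa,<\lambda)$. That is, $c_p$ is a small partial function on $\lambda\times\kappa$ with $c_p(\beta,i)<\beta$.
\item $g_p$ is a small set of triples $(\zeta,\gamma,\gamma')$ with $\zeta<\eta$ and $\gamma<\gamma'<\lambda$. Such a triple is a \emph{gap at $\zeta$}, and it \emph{covers} the ordinals in $(\gamma,\gamma']$.
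\item $m_p\subseteq\eta\times\lambda$. A member $(\zeta,\beta)$ is a \emph{marker at $\zeta$ of height $\beta$}, and no gap of $p$ at $\zeta$ may cover $\beta$. The section $m_p[\beta]=\{\zeta:(\zeta,\beta)\in m_p\}$ has size at most $|\beta|+\kappa$, and it is nonempty only for a small set of $\beta$.
\item In the finite case, if $m_p[\beta]$ is infinite, then there is a gap $(0,\beta,\gamma)\in g_p$ such that $\ot(m_p[\beta])$ is less than the ordinal power $\omega^\gamma$.
\item $f_p$ is a small set of objects $(\zeta,w)$, where $\zeta<\eta$ and $w$ is a pair. We call $w$ a \emph{pair of $p$ at $\zeta$}.
\item For $\zeta<\eta$, let $p\res\zeta$ consist of $c_p$ and the gaps, markers, and pairs of $p$ at coordinates less than $\zeta$. Then $p\res\zeta\in\p_\zeta$, and it forces that any two pairs of $p$ at $\zeta$ are coherent, with respect to $\dot T_\zeta$ and $\dot U_\zeta$, at every ordinal not covered by a gap of $p$ at $\zeta$.
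\end{enumerate}
The order is componentwise reverse inclusion.
\end{definition}

Gaps, markers, and pairs are called \emph{items}. The \emph{levels} of an item are its two endpoints if it is a gap, and its height otherwise. The \emph{support} $s(p)$ is the small set of coordinates at which $p$ has a gap or a pair.

Unions of conditions are taken componentwise. The size requirements hold for any small union of conditions. So does (4), since a finite union of sets of order type less than $\omega^\gamma$ has order type less than $\omega^\gamma$. We always check (6) for a union by induction on $\zeta$. Once its restriction to $\zeta$ is known to be a condition, that restriction forces whatever the restrictions of the given conditions force.

\begin{lemma}\label{basic}
Let $\zeta<\eta\le\xi$ and $p\in\p_\eta$.
\begin{enumerate}
\item If $q\le p\res\zeta$ in $\p_\zeta$, then $q\cup p\in\p_\eta$. Hence $\p_\zeta$ is a complete suborder of $\p_\eta$.
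\item The union of a small decreasing sequence of conditions is a condition.
\item If $w$ is a pair of $p$ at $\zeta$ and $\beta\le\h(w)$, then some $q\le p$ has a pair $z$ at $\zeta$ of height $\beta$ with $q\res\zeta\Vdash z\le w$.
\item $\p_\eta$ is $\lambda^+$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) follow from the induction just described. For (3), extend $p\res\zeta$ to decide $z=w\res\beta$. The pair $z$ may be added because it inherits coherence from $w$.

For (4), consider $\lambda^+$ conditions. As $\lambda^{<\kappa}=\lambda$, we may assume that their supports form a $\Delta$-system with root $\rho$, and that they have the same first component and the same items at coordinates in $\rho$. Fix $\lambda$ of them, and choose another one, $q$, such that none of these has a marker at a coordinate in $s(q)\setminus\rho$. Since $q$ has fewer than $\lambda$ markers, for one of the fixed conditions $r$ it has no marker at a coordinate in $s(r)\setminus\rho$. At each coordinate, $q\cup r$ agrees with $q$, agrees with $r$, or has only markers. So it is a condition.
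\end{proof}

\begin{lemma}\label{generic}
Let $G$ be generic for $\p_\xi$. For $\zeta<\xi$ let $E_\zeta$ be the set of heights of markers at $\zeta$ which occur in members of $G$. Then $E_\zeta$ is closed and unbounded in $\lambda$, and $T_\zeta\res E_\zeta\cong U_\zeta\res E_\zeta$. If $\xi>\lambda$ is a cardinal, then $2^\kappa\ge\xi$ in $V[G]$.
\end{lemma}

\begin{proof}
The marker $(\zeta,\beta)$ can be added to any condition in which no gap at $\zeta$ covers $\beta$. So $E_\zeta$ is unbounded, and its complement is a union of intervals $(\gamma,\gamma']$, which is open. By coherence, the pairs at $\zeta$ which occur in $G$ and have height in $E_\zeta$ form a partial isomorphism. It is total and onto by density: apply Lemma \ref{extend} in $V^{\p_\zeta}$ to the pairs of a condition at $\zeta$ and the set of ordinals not covered by its gaps at $\zeta$.

Since supports are small, $\{\zeta:\kappa\in E_\zeta\}$ meets every ground model subset of $\xi$ of size $\lambda$. So it has size $\xi$ if $\xi>\lambda$ is a cardinal. Suppose that $p$ has markers $(\zeta,\kappa)$ and $(\zeta',\kappa)$, where $\zeta\ne\zeta'$. A gap of $p$ at $\zeta$ which starts below $\kappa$ also ends below $\kappa$. So for large enough $\beta<\kappa$ we can add the marker $(\zeta,\beta+1)$ and the gap $(\zeta',\beta,\beta+1)$. Thus the sets $E_\zeta\cap\kappa$ with $\kappa\in E_\zeta$ are distinct.
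\end{proof}

Gaps give rise to antichains of size $\lambda$. The following property says that they are the only source of such antichains.

\begin{definition}
A sequence $\langle p_i:i<\lambda\rangle$ in $\p_\eta$ is \emph{spread} if there is $\gamma<\lambda$ such that for all $\zeta<\eta$ and $\beta\in(\gamma,\lambda)$, there are fewer than $\lambda$ many $i$ for which a gap of $p_i$ at $\zeta$ covers $\beta$. The poset $\p_\eta$ has the \emph{gap chain condition} if for every spread sequence there are $i<j$ such that $p_i$ and $p_j$ are compatible.
\end{definition}

Any subsequence of length $\lambda$ of a spread sequence is spread. To produce spread sequences we use the following conditions. Let $\beta<\lambda$ and let $a\subseteq\eta$ have size at most $|\beta|+\kappa$. A \emph{stamp on $a$ of height $\beta$} is a condition consisting only of the markers $a\times\{\beta\}$ and, when Definition \ref{iteration}(4) requires it, one gap $(0,\beta,\gamma)$. Such a stamp always exists. Its union with $p$ is a condition whenever $\beta$ exceeds all levels of items of $p$.

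\begin{lemma}\label{guard}
Let $\gamma<\lambda$ and let $\langle p_\beta:\gamma<\beta<\lambda\rangle$ be a sequence in $\p_\eta$. Suppose that each $p_\beta$ extends a stamp of height $\beta$ on $a_\beta=\bigcup_{\gamma<i<\beta}s(p_i)$. Then some subsequence of length $\lambda$ is spread.
\end{lemma}

\begin{proof}
Let $\cf(\beta)=\kappa$. The gaps of $p_\beta$ at coordinates in $a_\beta$ which start below $\beta$ also end below $\beta$, and their endpoints are bounded in $\beta$. By pressing down, one bound $\gamma^*$ works for all $\beta$ in a stationary set $Y$. Consider $\zeta<\eta$ and $\delta\in(\gamma^*,\lambda)$. If $\zeta$ is in no $a_\beta$, then no $p_\beta$ has a gap at $\zeta$. Otherwise, for all large enough $\beta\in Y$ we have $\zeta\in a_\beta$ and $\delta<\beta$, so no gap of $p_\beta$ at $\zeta$ covers $\delta$.
\end{proof}

\begin{lemma}\label{regular}
If $\p_\eta$ has the gap chain condition, then it forces that $\lambda=\kappa^+$ and $\kappa^{<\kappa}=\kappa$.
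\end{lemma}

\begin{proof}
Suppose that $p$ forces that $\dot h:\mu\to\lambda$ is cofinal, where $\mu<\lambda$. Recursively choose conditions $p_\beta\le p$ as in Lemma \ref{guard}, with $p_\beta\Vdash\dot h(i_\beta)=\delta_\beta$ for some $i_\beta<\mu$ and $\delta_\beta>\beta$. Some spread subsequence has all $i_\beta$ equal and all $\delta_\beta$ distinct. Its members are pairwise incompatible, a contradiction. So $\lambda$ remains regular. The rest follows from Lemma \ref{basic}(2) and the fact that $\p_0$ is $\mathrm{Col}(\kappa,<\lambda)$.
\end{proof}

\section{Preserving a Suslin Tree}

Call an iteration \emph{Aronszajn} if each $\p_\zeta$ forces that $\dot T_\zeta$ and $\dot U_\zeta$ have no cofinal branches. We show that Aronszajn iterations have the gap chain condition when $\lambda$ is $\omega_1$ or weakly compact. We then apply this after forcing with a Suslin tree.

\begin{proposition}\label{finite}
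For an Aronszajn iteration in the finite case, $\p_\xi$ is proper and has the gap chain condition.
\end{proposition}

\begin{proof}
Let $M\prec H(\chi)$ be countable and contain the iteration, and let $\delta=M\cap\omega_1$. We prove the following by induction on $\eta\le\xi$ in $M$.
\begin{quote}
$(*)$ If $(M\cap\eta)\times\{\delta\}\subseteq m_q$ and $q\in X\subseteq\p_\eta$ with $X\in M$, then $q$ is compatible with a member of $X\cap M$.
\end{quote}
Equivalently, every condition with these markers is $(M,\p_\eta)$-generic. For $\eta=0$ this holds because $\p_0$ is c.c.c.

Let $\eta>0$, and let $\zeta$ be the largest member of $(s(q)\cap M)\cup\{0\}$. No gap of $q$ at a coordinate in $M$ covers $\delta$. So each item of $q$ at $\zeta$ has either all or none of its levels below $\delta$. Let $L\in M$ be the set of those of the first kind. Fix a nonzero $\gamma<\delta$ above all ordinals less than $\delta$ which are levels of items of $q$. Let $A=\bigcup_{\beta<\delta}m_q[\beta]$. Since no gap at $0$ covers $\delta$, Definition \ref{iteration}(4) gives $\ot(A)<\omega^\gamma<\delta$.

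Let $G$ be generic for $\p_\zeta$ with $q\res\zeta\in G$. By the inductive hypothesis $M[G]\cap V=M$. In particular $\omega_1$ is preserved, and the disjoint union $W$ of $T_\zeta$ and $U_\zeta$ is an Aronszajn tree in $V[G]$. Let $K\in M$ be the set of projections to level $\gamma$ of the pairs of $q$ at $\zeta$ outside $L$. For $\gamma\le i<\omega_1$, call $r\in X$ an \emph{$i$-copy} if:
\begin{itemize}
\item $r\res\zeta\in G$;
\item $r$ includes $L$, and its other items at $\zeta$ have all their levels above $i$;
\item $w\res\gamma\in K$ for each pair $w$ of $r$ at $\zeta$ outside $L$.
\end{itemize}
The condition $q$ is an $i$-copy whenever $\gamma\le i<\delta$, and $s(q)\setminus(\zeta+1)$ is disjoint from every countable set in $M[G]$. By elementarity, $M[G]$ contains a sequence $\langle q_i:\gamma\le i<\omega_1\rangle$ such that $q_i$ is an $i$-copy and the sets $s_i=s(q_i)\setminus(\zeta+1)$ are pairwise disjoint.

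In $M[G]$ choose nonempty finite sets $x_i\subseteq W_i$ containing the projections of all nodes in the pairs of $q_i$ at $\zeta$ outside $L$. Let $x\subseteq W$ be the set of nodes in the pairs of $q$ at $\zeta$ outside $L$. Apply Lemma \ref{popular} in $M[G]$ with $k=|x|+1$. This gives $\gamma'\in(\gamma,\delta)$ and an uncountable $I\subseteq\omega_1\setminus\gamma'$ in $M[G]$ such that $x_i\res\gamma'$ is disjoint from $x\res\gamma'$ for all $i\in I$. Shrink $I$ in $M[G]$ so that the sets $s_i$ have a fixed size $n$ and, for each $l<n$, the $l$th element of $s_i$ increases with $i$.

Some $i\in I\cap\delta$ satisfies $s_i\cap A=\emptyset$. Otherwise, since $I\cap\delta$ has the indecomposable order type $\delta$, there is $l<n$ such that the $l$th element of $s_i$ is in $A$ for a set of $i$ of order type $\delta$. This contradicts $\ot(A)<\delta$. Fix such an $i$. Then $q_i\in X\cap M$, and all of its items are in $M$.

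Choose $r\in G$ below $q\res\zeta$ and $q_i\res\zeta$ which forces the facts above about projections to $\gamma$ and $\gamma'$. We claim that $r\cup q\cup q_i$ together with the gap $(\zeta,\gamma,\gamma')$ is a condition. At $\zeta$, the items in $L$ lie below $\gamma$, the other items of $q_i$ lie in $(\gamma',\delta)$, and the other items of $q$ lie in $[\delta,\omega_1)$. So no marker is covered. Consider pairs $w$ of $q$ and $w'$ of $q_i$ at $\zeta$, both outside $L$. They are coherent at uncovered $\beta\le\gamma$, because $w'\res\gamma$ is also the projection of a pair of $q$. They are coherent at $\beta>\gamma'$, because their projections to $\gamma'$ are disjoint. At a coordinate above $\zeta$ in $s(q)$, which is outside $M$, the condition $q_i$ has no items. At a coordinate in $s_i$, the condition $q$ has only markers of height at least $\delta$, and no gap of $q_i$ covers these. This proves $(*)$.

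Let $e$ be a stamp on $M\cap\xi$ of height $\delta$. For $p\in\p_\xi\cap M$, the union $p\cup e$ is an $(M,\p_\xi)$-generic condition. So $\p_\xi$ is proper.

Finally, let $\langle p_i:i<\omega_1\rangle$ be spread. We may assume that the finite sets of heights of markers of the $p_i$ form a $\Delta$-system. Choose $M$ to contain the sequence. For all but countably many $i$, no gap of $p_i$ at a coordinate in $M$ covers $\delta$, and no gap of $e$ covers the height of a marker of $p_i$. Fix such an $i\ge\delta$, and apply $(*)$ to $p_i\cup e$ and the set of conditions which extend some $p_j$. It follows that $p_i$ is compatible with $p_j$ for some $j<\delta$.
\end{proof}

We turn to the inaccessible case.

\begin{proposition}\label{compact}
For an Aronszajn iteration in the inaccessible case with $\lambda$ weakly compact, $\p_\xi$ has the gap chain condition.
\end{proposition}

The proof is by induction on $\xi$ and takes several lemmas. Assume that $\p_\eta$ has the gap chain condition for all $\eta<\xi$, and fix a spread sequence $\langle p_i:i<\lambda\rangle$ in $\p_\xi$. Choose $N\prec H(\chi)$ of size $\lambda$, closed under sequences of length less than $\lambda$, which contains $\kappa$, $\lambda$, the iteration, and the sequence.

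\begin{lemma}\label{reflect}
The following hold for $K=N$ and every $\eta\in K\cap\xi$.
\begin{enumerate}
\item[(R1)] If $D$ is a dense subset of $\p_\eta\cap K$ and $\gamma\in K\cap\lambda$, then $K$ contains a stamp $e\in\p_\eta$ of height above $\gamma$ and a set $D'\subseteq D$ of size less than $\lambda$ which is predense below $e$.
\item[(R2)] For $\dot W\in\{\dot T_\eta,\dot U_\eta\}$, there are no $r\in\p_\eta\cap K$ and $B\subseteq(\p_\eta\times(\lambda\times\kappa))\cap K$ such that:
\begin{enumerate}
\item[(i)] for all $r'\le r$ in $K$ and $\beta\in K\cap\lambda$, there is $(r'',x)\in B$ with $r''\le r'$ and $\h(x)=\beta$;
\item[(ii)] if $(r_1,x_1),(r_2,x_2)\in B$, then every common extension of $r_1$ and $r_2$ forces that $x_1$ and $x_2$ are comparable in $\dot W$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (R1) fails for $D$ and $\gamma$. We choose pairwise incompatible $q_\beta\in D$ for $\gamma<\beta<\lambda$ as in Lemma \ref{guard}. At stage $\beta$, the required stamp and the set of earlier conditions are in $N$, and the set is not predense below the stamp. So some extension of the stamp in $N$ is incompatible with all earlier conditions, and we extend it to $q_\beta\in D$. A spread subsequence contradicts the gap chain condition of $\p_\eta$.

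Any condition is compatible with all stamps of large enough height. So by (R1), every dense subset of $\p_\eta\cap N$ is predense in $\p_\eta$. Suppose that $r$ and $B$ are as in (R2), and let $G$ be generic for $\p_\eta$ with $r\in G$. The set of $x$ such that $(r',x)\in B$ for some $r'\in G$ meets every level by (i), and it is a chain by (ii). This is impossible, as the iteration is Aronszajn.
\end{proof}

For each $\eta$, (R1) and (R2) are $\Pi^1_1$ statements about $(N,\in)$ with parameters. Identify $N$ with $\lambda$ by a bijection. The $\Pi^1_1$-indescribability filter on $\lambda$ is proper and normal, and contains the clubs and the set of inaccessibles \cite[Section 6]{KAN}. By taking a diagonal intersection, we find $M\prec N$ containing $\kappa$, $\lambda$, the iteration, and the sequence such that:
\begin{itemize}
\item $\alpha=M\cap\lambda$ is inaccessible, $|M|=\alpha$, and ${}^{<\alpha}M\subseteq M$;
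\item (R1) and (R2) hold for $K=M$ and every $\eta\in M\cap\xi$.
\end{itemize}

For the rest of the proof, $\eta$ denotes a member of $M$ with $\eta\le\xi$. Let $\p_\eta^M$ be the set of $p\in\p_\eta$ with $(M\cap\eta)\times\{\alpha\}\subseteq m_p$. The \emph{trace} of such a $p$ is its componentwise intersection with $M$. It has size less than $\alpha$, so it belongs to $M$, although it need not be a condition. An item of $p$ outside the trace either has its coordinate outside $M$ or has all its levels in $[\alpha,\lambda)$. A pair of $p$ at $\zeta$ is \emph{high} if $\zeta\in M$ and its height is at least $\alpha$.

A \emph{residue} of $p$ is a condition $r\in\p_\eta\cap M$ all of whose extensions in $M$ are compatible with $p$. Any extension in $M$ of a residue is a residue.

\begin{definition}
A \emph{couple} is some $(p^0,p^1)$ with $p^0,p^1\in\p_\eta^M$. Couples are ordered componentwise. A couple is \emph{linked} if its members have a common residue. It is \emph{separated} if its members have the same trace and, whenever $w^0$ and $w^1$ are high pairs of $p^0$ and $p^1$ respectively at the same coordinate $\zeta$, the trace has disjoint pairs $v^0$ and $v^1$ at $\zeta$ with $p^k\res\zeta\Vdash v^k\le w^k$ for $k<2$.
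\end{definition}

The union of a small decreasing sequence of separated couples is separated.

\begin{lemma}\label{amalg}
If $(p^0,p^1)$ is separated and $p^0\in X\subseteq\p_\eta$ with $X\in M$, then $p^1$ is compatible with a member of $X\cap M$.
\end{lemma}

\begin{proof}
Let $\tau$ be the common trace. For a high pair $w$ of $p^1$ at $\zeta$, let $L(\zeta,w)$ be the set of pairs $v$ of $\tau$ at $\zeta$ with $p^1\res\zeta\Vdash v\le w$. The set $\mathcal L$ of all $(\zeta,L(\zeta,w))$ is a small subset of $M$, so it is in $M$. The following statement about $p$ has parameters in $M$ and is true of $p^0$.
\begin{quote}
$p$ is in $X$ and includes $\tau$. For each $(\zeta,L)\in\mathcal L$ and each pair $x$ of $p$ at $\zeta$ outside $\tau$, there is a pair $v$ of $\tau$ at $\zeta$, disjoint from some member of $L$, with $p\res\zeta\Vdash v\le x$.
\end{quote}
Let $p^*\in M$ satisfy it. We check that $p^*\cup p^1$ is a condition.

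Each component of $p^*$ is a subset of $M$, and $p^*$ includes $\tau$. So the collapse parts are compatible. By the description of the items outside a trace, no marker is covered. The only new instances of coherence concern a pair $x$ of $p^*$ outside $\tau$ and a high pair $w$ of $p^1$ at the same coordinate $\zeta$. There are disjoint pairs $v$ and $v'$ of $\tau$ at $\zeta$ with $p^*\res\zeta\Vdash v\le x$ and $p^1\res\zeta\Vdash v'\le w$. At uncovered ordinals up to $\h(v)$, the coherence of $x$ and $w$ follows from that of $v$ and $v'$. At larger ordinals it follows from disjointness.
\end{proof}

\begin{lemma}\label{residue}
Let $\eta<\xi$ and $p\in\p_\eta^M$.
\begin{enumerate}
\item $p$ has a residue. If $r$ is a residue of $p$ and $D$ is dense below $p$, then there is $q\le p,r$ in $D$ with a residue $r'\le r$.
\item A residue of $p$ has an extension in $M$ which includes the trace of $p$. It also forces every statement with parameters in $M$ about the orders of $\dot T_\eta$ and $\dot U_\eta$ which $p$ forces.
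\item Every separated couple in $\p_\eta^M$ is linked.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $p\cup e$ is a condition for any stamp $e\in M$ whose height exceeds the levels in the trace of $p$.

(1) If $p$ has no residue, then the conditions in $M$ incompatible with $p$ are dense in $\p_\eta\cap M$. By (R1), they are predense below a stamp $e$ for which $p\cup e$ is a condition, which is absurd. For the second statement choose $q\le p,r$ in $D$. A residue of $q$ is compatible with $r$, and we let $r'$ be a common extension in $M$.

(2) Let $r$ be a residue. A common extension of $r$ and $p$ includes the trace, so by elementarity some extension of $r$ in $M$ does. If $r$ does not force the given statement, then some extension of $r$ in $M$ forces its negation, and this extension is incompatible with $p$.

(3) Suppose that $(p^0,p^1)$ is separated but not linked. Let $D^k$ be the set of members of $\p_\eta\cap M$ incompatible with $p^k$. Then $D^0\cup D^1$ is dense in $\p_\eta\cap M$. Take $e$ and $D'\subseteq D^0\cup D^1$ from (R1), with the height of $e$ above the levels in the common trace. Then $(p^0\cup e,p^1\cup e)$ is separated. As $|D'|<\alpha$, the set $D'\cap D^0$ is in $M$. By Lemma \ref{amalg}, $p^1\cup e$ is compatible with a condition which is incompatible with all members of $D'\cap D^0$. A common extension is below $e$ and incompatible with all members of $D'$, a contradiction.
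\end{proof}

For $p\in\p_\eta^M$ let $\Gamma(p,\zeta)=\{0\}\cup\{\beta<\alpha:(\zeta,\beta)\in m_p\}$. Call $p$ \emph{tidy} if for each high pair $w$ of $p$ at $\zeta$ and each $\beta\in\Gamma(p,\zeta)$, there is a pair $z$ of $p$ at $\zeta$ of height $\beta$ with $p\res\zeta\Vdash z\le w$. By Lemma \ref{basic}(2,3), all the requirements arising from one condition can be met in an extension. Repeating this $\omega$ times, which is possible as $\kappa>\omega$, shows that tidy conditions are dense in $\p_\eta^M$. A small decreasing union of tidy conditions is tidy. A couple is \emph{matched} if its members are tidy and have the same trace.

\begin{lemma}\label{match}
If $\eta<\xi$, then any couple with a common residue $r$ has a matched extension whose members are below $r$.
\end{lemma}

\begin{proof}
By Lemma \ref{residue}(2), extend $r$ in $M$ so that it includes both traces. Apply Lemma \ref{residue}(1) to each member of the couple in turn. We obtain a linked extension whose members are tidy, are below $r$, and include both previous traces. Repeat this $\omega$ times and take unions.
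\end{proof}

\begin{lemma}\label{separate}
The following hold for every $\eta\le\xi$ in $M$.
\begin{enumerate}
\item[(a)] Every matched couple in $\p_\eta^M$ has a separated extension.
\item[(b)] Suppose that $\eta<\xi$, $(p^0,p^1)$ is a separated couple in $\p_\eta^M$, $\gamma<\alpha$, and $F^0,F^1$ are small sets of pairs of height at least $\alpha$. Then there are a separated extension $(q^0,q^1)$, an ordinal $\gamma'\in(\gamma,\alpha)$, and pairs $v(k,w)$ of height $\gamma'$ for $k<2$ and $w\in F^k$, such that with respect to $\dot T_\eta$ and $\dot U_\eta$:
\begin{itemize}
\item $q^k\Vdash v(k,w)\le w$;
\item $v(0,w)$ and $v(1,w')$ are disjoint for all $w\in F^0$ and $w'\in F^1$;
\item if $\h(z)\le\gamma$ and $p^k\Vdash z\le w$, then both $q^0$ and $q^1$ force $z\le v(k,w)$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements by induction on $\eta$.

(a) Let $(p^0,p^1)$ be matched, and let $Z\subseteq M\cap\eta$ be the small set of coordinates at which $p^0$ or $p^1$ has a high pair. For $\zeta\in Z$ we build a decreasing sequence of separated couples $(q^0_\zeta,q^1_\zeta)$ in $\p^M_{\zeta+1}$ with $q^k_\zeta\le p^k\res(\zeta+1)$. On reaching $\zeta\in Z\cup\{\eta\}$, put
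$$
r^k=(p^k\res\zeta)\cup\bigcup\{q^k_\nu:\nu\in Z\cap\zeta\},
$$
where $p^k\res\eta=p^k$. By Lemma \ref{basic}(1,2) these are conditions, and they have the same trace. Every high pair of $r^k$ occurs in some $q^k_\nu$, so $(r^0,r^1)$ is separated. If $\zeta=\eta$, we are done.

Otherwise let $\Gamma=\Gamma(p^0,\zeta)=\Gamma(p^1,\zeta)$ and $\gamma=\sup\Gamma<\alpha$. Let $F^k$ be the set of high pairs of $p^k$ at $\zeta$. Apply (b) at $\zeta$ to $(r^0,r^1)$, obtaining $(q^0,q^1)$, $\gamma'$, and the pairs $v(j,w)$. Form $q^k_\zeta$ from $q^k\cup(p^k\res(\zeta+1))$ by adding the gap $(\zeta,\gamma,\gamma')$ and, at $\zeta$, all the pairs $v(j,w)$ for both values of $j$.

We check that $q^k_\zeta$ is a condition. The new gap covers no marker. Consider two pairs at $\zeta$, at least one of them new, and an uncovered $\beta$ which is at most the height of each. Then $\beta\le\gamma$. Suppose first that $\beta\le\beta'$ for some $\beta'\in\Gamma$. By the tidiness of $p^0$ and $p^1$ and the last clause of (b), $q^k$ forces that the projection of each new pair to $\beta'$ is a pair of the common trace, and so a pair of $p^k$ at $\zeta$. Hence coherence at $\beta$ follows from coherence in $p^k$. In the remaining case, $\beta=\gamma$ is a limit of members of $\Gamma$. These are uncovered, so the two pairs are coherent at all of them by the first case. By unique limits they are coherent at $\gamma$.

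The conditions $q^0_\zeta$ and $q^1_\zeta$ have the same trace, and the new pairs witness separation at $\zeta$. This completes the recursion.

(b) By Lemma \ref{match} and (a), every couple in $\p_\eta^M$ with a common residue has a separated extension whose members are below that residue. Let $\dot W\in\{\dot T_\eta,\dot U_\eta\}$ and let $t^0,t^1$ be nodes of height at least $\alpha$. Say that a couple $(q^0,q^1)$ \emph{splits} $t^0$ and $t^1$ in $\dot W$ if there are distinct nodes $x^0,x^1$ of the same height below $\alpha$ with $q^k\Vdash x^k\le_{\dot W}t^k$.

We claim that every linked couple $(u^0,u^1)$ has a linked extension which splits $t^0$ and $t^1$. Suppose not, and let $r$ be a common residue. Let $B$ consist of all $(r',x)\in M$ such that $r'\le r$ and $r'$ is a residue of some $u\le u^0$ which forces $x\le_{\dot W}t^0$. By Lemma \ref{residue}(1), $B$ satisfies (i) of (R2). So (ii) fails. By elementarity there are $(r_1,x_1),(r_2,x_2)\in B$ and $r'\le r_1,r_2$ in $M$ forcing that $x_1$ and $x_2$ are incomparable. Let $u_1,u_2\le u^0$ witness membership in $B$. Since $r'$ is a residue of $u^1$, there is $u\le u^1,r'$ which decides the projections of $t^1$ to the heights of $x_1$ and $x_2$ and has a residue below $r'$. The couples $(u_1,u)$ and $(u_2,u)$ are linked, so neither splits $t^0$ and $t^1$. Therefore $u$ forces that both $x_1$ and $x_2$ are below $t^1$. This contradicts $u\le r'$ and proves the claim.

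By the claim and Lemma \ref{residue}(3), every separated couple has a separated extension which splits $t^0$ and $t^1$. Apply this repeatedly, taking unions at limit stages. We obtain a separated extension of $(p^0,p^1)$ which, for all $w\in F^0$ and $w'\in F^1$, splits their first entries in $\dot T_\eta$ and their second entries in $\dot U_\eta$. Choose $\gamma'\in(\gamma,\alpha)$ above the heights of a witness to each of these splittings. By Lemma \ref{residue}(1,3), pass to a linked extension whose $k$th member decides $w\res\gamma'$ to be some $v(k,w)$, for each $w\in F^k$. Let $r$ be a common residue.

By Lemma \ref{residue}(2), $r$ forces all the relations between nodes of height less than $\alpha$ which either member forces. So corresponding entries of $v(0,w)$ and $v(1,w')$ are forced by $r$ to lie above distinct nodes of the same height, and these two pairs are disjoint. Likewise $r\Vdash z\le v(k,w)$ whenever $\h(z)\le\gamma$ and $p^k\Vdash z\le w$. Let $(q^0,q^1)$ be a separated extension whose members are below $r$.
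\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $\gamma\in M$ witness that $\langle p_i:i<\lambda\rangle$ is spread. For $\zeta\in M\cap\xi$ and $\beta\in(\gamma,\alpha)$, the set of $i$ such that a gap of $p_i$ at $\zeta$ covers $\beta$ is bounded and belongs to $M$. So it does not contain $\alpha$. It follows that no gap of $p_\alpha$ at a coordinate in $M$ covers $\alpha$. Hence $p_\alpha$ has a tidy extension $p\in\p_\xi^M$. The couple $(p,p)$ is matched, so it has a separated extension by Lemma \ref{separate}. Apply Lemma \ref{amalg} to this extension and the set of conditions below some $p_i$. It follows that $p_\alpha$ is compatible with $p_i$ for some $i<\alpha$.
\end{proof}

\begin{thm}\label{preserve}
Let $S$ be a $\lambda$-Suslin tree. In the inaccessible case, assume that $S$ forces that $\lambda$ is weakly compact. Consider an iteration such that for all $\zeta<\xi$,
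$$
\Vdash_{S\times\p_\zeta}\text{``$\dot T_\zeta$ and $\dot U_\zeta$ have no cofinal branches.''}
$$
Then $\p_\xi$ has the gap chain condition both in $V$ and in $V^S$, and it forces that $S$ is Suslin.
\end{thm}

\begin{proof}
Let $b$ be any generic branch of $S$. The models $V$ and $V[b]$ have the same sequences of ordinals of length less than $\lambda$, and the forcing relation for statements about the tree orders is absolute between them. By induction on $\zeta$, the same names therefore define the same posets $\p_\zeta$ in $V[b]$. The trees remain $\kappa$-complete, and so standard, since by Lemma \ref{basic}(2) no small sequences are added. In $V[b]$ the iteration is Aronszajn, so $\p_\xi$ has the gap chain condition there by Proposition \ref{finite} or \ref{compact}. A spread sequence of $V$ is spread in $V[b]$, so the gap chain condition also holds in $V$.

Suppose that $p$ forces that $\dot A$ is an antichain of $S$ of size $\lambda$. In $V$, choose $p_\beta\le p$ as in Lemma \ref{guard} and distinct nodes $s_\beta\in S$ with $p_\beta\Vdash s_\beta\in\dot A$. Let $\langle p_\beta:\beta\in Y\rangle$ be a spread subsequence. There is a generic branch $b$ for which $Y'=\{\beta\in Y:s_\beta\in b\}$ has size $\lambda$. By the gap chain condition in $V[b]$, there are $\beta<\beta'$ in $Y'$ such that $p_\beta$ and $p_{\beta'}$ are compatible. A common extension forces two distinct comparable nodes into $\dot A$, a contradiction.

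Every node of $S$ has incomparable extensions, so a cofinal branch of $S$ in $V^{\p_\xi}$ would also yield an antichain of size $\lambda$.
\end{proof}

\section{Consistency Results}

We first construct the models, and then show that the hypotheses are necessary. Below, $\theta$ is an infinite cardinal.

\begin{proposition}\label{book}
In either the finite or the inaccessible case, let $\theta^\lambda=\theta$, and let $\mathcal S$ be a nonempty family of $\lambda$-Suslin trees. In the inaccessible case, assume that each of them forces that $\lambda$ is weakly compact. Then there is an Aronszajn iteration of length $\theta$ such that $\p_\theta$ forces $\lambda=\kappa^+$, $2^\kappa=\theta$, $\CI(\kappa^+)$, and that every member of $\mathcal S$ is Suslin.
\end{proposition}

\begin{proof}
For $\eta\le\theta$, the poset $\p_\eta$ will have size at most $\theta$ and be $\lambda^+$-c.c. So there are at most $\theta$ nice $\p_\eta$-names for binary relations on $\lambda\times\kappa$. Use bookkeeping to ensure that for each $\eta<\theta$, any two such names are offered together at some stage $\zeta\ge\eta$. Let $\dot T_\zeta$ and $\dot U_\zeta$ name the offered relations if, in $V^{\p_\zeta}$, they are standard trees and every $S\in\mathcal S$ forces that they have no cofinal branches. Otherwise let both name a fixed special standard tree of $V^{\p_0}$, which exists by Theorem \ref{specker}.

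By induction on $\zeta$, the hypothesis of Theorem \ref{preserve} holds for each $S\in\mathcal S$. Indeed, if it holds below $\zeta$, then $S\times\p_\zeta$ preserves $\lambda$, and so adds no cofinal branch to the special tree. Let $G$ be generic for $\p_\theta$. By Theorem \ref{preserve} and Lemma \ref{regular}, in $V[G]$ we have $\lambda=\kappa^+$ and $\kappa^{<\kappa}=\kappa$, and all members of $\mathcal S$ are Suslin. Lemma \ref{generic} and the count of names give $2^\kappa=\theta$.

Let $T$ and $U$ be standard Aronszajn trees in $V[G]$ without Suslin subtrees. Nice names for them mention at most $\lambda$ coordinates, and $\cf(\theta)>\lambda$. So they are offered at some stage $\zeta$. They are standard in $V[G\cap\p_\zeta]$. By Lemma \ref{cc}, no $S\in\mathcal S$ adds a cofinal branch to either of them over $V[G]$, and hence none does over $V[G\cap\p_\zeta]$. Thus $T=T_\zeta$ and $U=U_\zeta$, and these are club isomorphic by Lemma \ref{generic}.
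\end{proof}

\begin{thm}\label{low}
Suppose that $\theta^{\omega_1}=\theta$. Then there is a proper $\omega_2$-c.c.\ poset which forces:
\begin{itemize}
\item there is a Suslin tree, and every Suslin tree of the ground model is Suslin;
\item any two normal Aronszajn trees without Suslin subtrees are club isomorphic;
\item $2^\omega=\theta$.
\end{itemize}
\end{thm}

\begin{proof}
Add a Cohen real. This adds a Suslin tree \cite{SH}, and since the poset is countable it preserves all Suslin trees and the equation $\theta^{\omega_1}=\theta$. Now apply Proposition \ref{book} in the finite case to the family of all Suslin trees. The iteration is proper by Proposition \ref{finite} and $\omega_2$-c.c.\ by Lemma \ref{basic}.
\end{proof}

The assumption on $\theta$ is necessary. By Section 2 of \cite{AS}, if $2^\omega<2^{\omega_1}$ then there are special Aronszajn trees which are not club isomorphic. So $\CI(\omega_1)$ implies $(2^\omega)^{\omega_1}=2^\omega$.

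For uncountable $\kappa$ we need a $\kappa$-complete version of the tree in Section 3 of \cite{KUNEN}. The argument is Kunen's.

\begin{lemma}\label{kunen}
Let $\kappa>\omega$ and let $\lambda$ be weakly compact. There is a poset of size $\lambda$ which adds no small sequences of ordinals, keeps $\lambda$ inaccessible, and adds a normal $\kappa$-complete $\lambda$-Suslin tree which forces that $\lambda$ is weakly compact.
\end{lemma}

\begin{proof}
First force with the Easton support iteration which adds a Cohen subset to each inaccessible in $(\kappa,\lambda)$. By Silver's theorem, $\lambda$ is weakly compact after further forcing with $\mathrm{Add}(\lambda,1)$; see \cite{KUNEN} or \cite{C}.

For binary sequences $x$ and $y$ with $\dom(x)\le\dom(y)$, let $x*y$ be the result of replacing the initial segment of $y$ of length $\dom(x)$ by $x$. Let $\mathbb K$, ordered by end extension, consist of the nonempty downwards closed sets $t\subseteq{}^{\le\gamma}2$, for $\gamma<\lambda$, with the following properties. Every node has an extension of length $\gamma$, every shorter node has both its immediate successors in $t$, and $t$ is closed under $*$ and under unions of small chains. Let $\mathbb D$ be the set of $(t,y)$, where $t\in\mathbb K$ and $y$ is in the top level of $t$, ordered by extension in both entries.

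Consider a strictly decreasing sequence in $\mathbb D$ of limit length less than $\lambda$, with unions $t$ and $y$. If $\dom(y)$ has small cofinality, add all cofinal branches of $t$ as a top level. Otherwise add $\{x*y:x\in t\}$. In both cases this gives a lower bound. So $\mathbb D$ is a separative atomless ${<}\lambda$-closed poset of size $\lambda$, and is therefore equivalent to $\mathrm{Add}(\lambda,1)$ \cite{C}. Let $\dot S$ name the union of the generic filter on $\mathbb K$. Then $\mathbb D$ is dense in $\mathbb K*\dot S$. It follows that $S$ is a normal $\kappa$-complete $\lambda$-tree which forces that $\lambda$ is weakly compact.

Suppose that $t$ forces that $\dot A$ is a maximal antichain of $\dot S$, and let $(t,y)\in\mathbb D$. Given $x\in t$, choose a proper extension $t'$ of $t$ with a top node $z\supseteq x*y$ which $t'$ forces to be above a member of $\dot A$. Then $(t',y*z)\le(t,y)$ and $x*(y*z)=z$. By closure we can do this for all $x\in t$. Repeat the whole process $\kappa$ times and take the lower bound described above. Each of its top nodes is forced to be above a member of $\dot A$, so $\dot A$ is forced to be bounded. Thus $S$ is Suslin.
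\end{proof}

\begin{thm}\label{high}
Suppose that $\kappa$ is regular and uncountable, $\lambda>\kappa$ is weakly compact, and $\theta^\lambda=\theta$. Then there is a poset which adds no sequences of ordinals of length less than $\kappa$, preserves all cardinals greater than or equal to $\lambda$, and forces:
\begin{itemize}
\item $\kappa^{<\kappa}=\kappa$, $\lambda=\kappa^+$, and $2^\kappa=\theta$;
\item there is a normal $\kappa$-complete $\kappa^+$-Suslin tree;
\item any two normal $\kappa$-complete $\kappa^+$-Aronszajn trees without Suslin subtrees are club isomorphic.
\end{itemize}
\end{thm}

\begin{proof}
Add the tree $S$ of Lemma \ref{kunen}. This preserves $\theta^\lambda=\theta$, as the poset has size $\lambda$. Then apply Proposition \ref{book} to $\{S\}$. By Lemma \ref{basic}, cardinals above $\lambda$ are preserved and no small sequences are added. In particular, $S$ remains $\kappa$-complete.
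\end{proof}

One can also omit Lemma \ref{kunen} and let the bookkeeping accept all standard Aronszajn trees. Proposition \ref{compact} then gives, from a weakly compact cardinal, a model of $\kappa^{<\kappa}=\kappa$ in which all normal $\kappa$-complete $\kappa^+$-Aronszajn trees are club isomorphic. This is the improvement of \cite{K18} mentioned in the introduction. All of our models satisfy $2^\kappa>\kappa^+$; we do not treat the case $2^\kappa=\kappa^+$ for uncountable $\kappa$.

It remains to show that the weakly compact cardinal is needed. The next lemma adapts \cite[Proposition 3.7 and Theorem 3.8]{K18}.

\begin{lemma}\label{dichotomy}
If $\CI(\kappa^+)$ holds, then every $\kappa^+$-Aronszajn tree is special or has a Suslin subtree.
\end{lemma}

\begin{proof}
Let $X$ be a $\kappa^+$-Aronszajn tree without Suslin subtrees. Let $F$ be the tree of Theorem \ref{specker}, with root $o$. Let $\hat X$ be the set of downwards closed chains of $X$ which have an upper bound or a small cofinal subset. Order $Y=\hat X\times F$ by letting $(c,e)\le(c',e')$ if either $c=c'$ and $e\le_F e'$, or $e=o$ and $c\subseteq c'$. The height of $(c,e)$ is $\ot(c)+\h(e)$.

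A chain of $Y$ either lies in $\hat X\times\{o\}$ or has an eventually constant first entry. Also $\hat X$ is closed under initial segments and small increasing unions. Since $\kappa^{<\kappa}=\kappa$, it follows that $Y$ is a normal $\kappa$-complete $\kappa^+$-tree. In any $\kappa^+$-c.c.\ extension, a cofinal branch of $Y$ would give one of $X$ or of $F$. So by Lemma \ref{cc}, $Y$ is Aronszajn and has no Suslin subtree. Hence $Y$ is club isomorphic to $F$, and $Y\res C$ is special for some club $C$. We may assume that $0\in C$.

For consecutive $\beta<\beta'$ in $C$, fix an injection of $Y\res[\beta,\beta')$ into $\kappa$. Color a node $y$ of this set by its image together with the color of $y\res\beta$. This shows that $Y$ is special. The map $t\mapsto(\{t':t'\le_X t\},o)$ is strictly increasing, so $X$ is special.
\end{proof}

We use two facts about Todorcevic's principle $\square(\lambda)$ for regular $\lambda>\omega_1$. First, if it fails, then $\lambda$ is weakly compact in $L$ \cite[(1.10)]{T}. Second, if it holds, then there are tree orders $<_n$ on $\lambda$, for $n<\omega$, such that:
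\begin{itemize}
\item the orders increase with $n$, and their union is the usual order of $\lambda$;
\item $\{\alpha:\alpha<_n\beta\}$ is closed in $\beta$, for all $n$ and $\beta$;
\item no $<_n$ has an unbounded chain.
\end{itemize}
This restates the theorem of Lambie-Hanson and L\"ucke \cite[Theorem 3.4]{LL} that $\square(\lambda)$ implies $\square^{\mathrm{ind}}(\lambda,\omega)$. In their notation, let $\alpha<_n\beta$ if $n\ge i(\beta)$ and $\alpha$ is a limit point of $C_{\beta,n}$, and identify the limit ordinals with $\lambda$ by their increasing enumeration.

\begin{thm}\label{lower}
Suppose that $\kappa$ is regular and uncountable and $\CI(\kappa^+)$ holds. Then $\square(\kappa^+)$ fails, and it still fails after forcing with any $\kappa^+$-Suslin tree. In particular, $\kappa^+$ is weakly compact in $L$.
\end{thm}

\begin{proof}
Put $\lambda=\kappa^+$. Let $S$ be a $\lambda$-Suslin tree or, to cover the first assertion, a chain of order type $\lambda$. Suppose that some node forces $\square(\lambda)$. Restricting to the nodes comparable with it, we may assume that $S$ forces $\square(\lambda)$. Fix names for orders $<_n$ as above.

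Work in $V[b]$, where $b$ is a generic branch. For $\beta<\lambda$ and $n<\omega$, define $x_{\beta,n}:\beta\to\omega$ by
$$
x_{\beta,n}(\alpha)=\min\{i\ge n:\alpha<_i\beta\}.
$$
If $\alpha<_n\beta$, then $x_{\alpha,n}\subsetneq x_{\beta,n}$. Let $X$ be the tree of initial segments of these functions. The function $x_{\beta,n}\res\alpha$ is determined by $n$ and the sets $\{\gamma<\alpha:\gamma<_i\beta\}$ for $i<\omega$. By closure, each of these sets is $\{\gamma:\gamma<_i\sigma\}$ or $\{\gamma:\gamma\le_i\sigma\}$ for some $\sigma\le\alpha$. As $\kappa^\omega=\kappa$, $X$ is a $\lambda$-tree. Moreover, for any $h:X\to\kappa$ there are $\alpha<\beta$ with $h(x_{\alpha,n})=h(x_{\beta,n})$ for all $n$. So $X$ is not special. Note that $X\subseteq V$.

In $V$, let $X'$ consist of all $(s,x)$ such that $s\in S$, $x:\h(s)\to\omega$, and some extension of $s$ forces $x\in\dot X$. Order it componentwise. Since $S$ is $\lambda$-c.c., $X'$ is a $\lambda$-tree. It is not special, because in $V[b]$ there is a strictly increasing map from $X$ into $X'$, which pairs $x$ with the node of $b$ of height $\dom(x)$. By Lemmas \ref{cc} and \ref{dichotomy}, $X'$ has a cofinal branch in some $\lambda$-c.c.\ extension of $V$.

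This branch gives a cofinal branch $b$ of $S$, which is generic over $V$, and a function $y:\lambda\to\omega$ whose proper initial segments are in $V$. Interpret $\dot X$ and the orders $<_n$ by $b$. For $\alpha<\lambda$, some $s\in b$ of height $\beta\ge\alpha$ decides whether $y\res\alpha\in\dot X$. An extension of $s$ forces $y\res\beta\in\dot X$, so the decision is positive.

Let $y$ have constant value $i$ on an unbounded set $H$. Any two members of $H$ are $<_i$-below a common ordinal, so $H$ is a $<_i$-chain. Its downwards closure under $<_i$ is a chain which is closed and unbounded in $\lambda$. By the $\lambda$-c.c., it contains a club belonging to $V$. Thus $<_i$ has an unbounded chain in $V[b]$, a contradiction.
\end{proof}

\begin{corollary}
The statement that $\CI(\omega_2)$ holds and there is an $\omega_2$-Suslin tree is equiconsistent with the existence of a weakly compact cardinal.
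\end{corollary}

\begin{proof}
Combine Theorems \ref{high} and \ref{lower}.
\end{proof}

Finally, the preservation of all Suslin trees in Theorem \ref{low} is particular to $\omega_1$. Hayut, Rinot, and You \cite{HRY} proved that if $\kappa=\kappa^{<\kappa}$ is uncountable and $\Diamond$ holds on $\{\alpha<\kappa^+:\cf(\alpha)=\kappa\}$, then some $\kappa^+$-Suslin tree forces $\square_\kappa$. (They also gave a model with $\kappa^+$-Suslin trees in which none of them adds $\square(\kappa^+)$.)

\begin{corollary}\label{notall}
Suppose that $\kappa=\kappa^{<\kappa}$ is uncountable and $\Diamond$ holds on $\{\alpha<\kappa^+:\cf(\alpha)=\kappa\}$. Then there is a $\kappa^+$-Suslin tree which is not Suslin in any outer model of $\CI(\kappa^+)$ with the same $\kappa^+$.
\end{corollary}

\begin{proof}
Let $S$ be a $\kappa^+$-Suslin tree which forces $\square_\kappa$. If $S$ is Suslin in such an outer model, then forcing with it there preserves $\kappa^+$ and adds a branch generic over $V$. So it still forces $\square_\kappa$, and hence $\square(\kappa^+)$. This contradicts Theorem \ref{lower}.
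\end{proof}

\end{document}
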